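\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\lo}{\underline z}
\newcommand{\hi}{\overline z}

\title{\bf\Large Exact and Uniformly Most Accurate Empirical Likelihood Inference for Nonparametric Regression and Regression Discontinuity Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence sets for a regression function at a point, or for its jump at a cutoff, either estimate the smoothing bias or bound it. The first approach gives up uniform coverage over the smoothness class, and the second ignores what the data reveal about the function. For bounded outcomes, we construct an empirical likelihood confidence set that pays neither price. Its coverage is at least nominal at every sample size, for every design, every function in a given H\"older class and all error distributions. At every function that is slightly smoother than the class requires, and whose highest derivative is strictly below the bound, it is also asymptotically uniformly most accurate: no set with uniform asymptotic coverage has a smaller probability of covering any local false value, or a smaller expected length. We identify the sharp constant. At an interior point, the ratio of this length to that of the optimal fixed-length interval can be arbitrarily small. The construction uses a pilot fit to choose the test rather than to correct the estimate. Its calibration rests on a new Wilks inequality for independent variables with unequal means, of which only the sum is constrained. Exact coverage extends to fuzzy and quantile designs.
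\end{abstract}

\section{Introduction}

Inference in nonparametric regression and regression discontinuity designs (RDD) faces two unknowns, the error distribution and the smoothing bias. Empirical likelihood (EL; Owen, 2001) deals with the first through Wilks' theorem. Fang, Guo, Hong and Qiao (2025) showed that a pilot estimate of the second can be absorbed into the EL weights without disturbing the chi-squared limit. Two questions lie behind this line of work. How reliable can a confidence set be in a finite sample? And how much can a pilot fit shorten it without making it unreliable? This paper answers both for bounded outcomes, which include binary responses, vote margins and rates.

Most existing methods take one of two routes. The first makes the bias negligible, by undersmoothing (Chen and Qin, 2000; Otsu, Xu and Matsushita, 2015) or by estimating it (Calonico, Cattaneo and Titiunik, 2014; Fang et al., 2025). The strongest guarantees here are expansions of the coverage error. Calonico, Cattaneo and Farrell (2020) obtain the order $nh^7+h^3+(nh)^{-1}$ at bandwidth $h$, and Ma and Yu (2020) reach $n^{-1}$ with a Bartlett-type correction. The error can have either sign, and bias correction relies on smoothness beyond that used to choose the bandwidth.

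The second route bounds the bias over a convex class and asks for coverage throughout the class (Donoho, 1994; Armstrong and Koles\'ar, 2018; Imbens and Wager, 2019). Such intervals are called honest. They are valid in finite samples if the errors are Gaussian with known variance, and asymptotically otherwise. Finite-sample guarantees for bounded outcomes are given by Gossner and Schlag (2013) and Ishihara, Sawada and Yata (2025); for general bounded outcomes they use conservative tail bounds.

An honest interval cannot improve its rate of convergence at smoother functions (Low, 1997; Cai and Low, 2004), so the scope for using the data lies in the constant. Following Pratt (1961), Armstrong and Koles\'ar (2018) found the smallest expected length of an honest set at one specified function. The set achieving it depends on that function. They used it as a benchmark, and showed that fixed-length intervals come close to it at functions that are flat relative to the class. Under shape constraints, Cai, Low and Xia (2013) attain such a local benchmark at all functions, up to a constant factor. To our knowledge, no single procedure was known to attain it with the sharp constant, even for Gaussian errors.

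We make three contributions. First, we give one confidence set that attains this benchmark simultaneously at all smooth functions satisfying the derivative bound strictly, and indeed attains the power envelope at each local false value (Theorems~\ref{th1}, \ref{th4} and~\ref{th5}). For a Lipschitz class with constant $M$, at a point where the slope is $\beta$, its expected length is asymptotically $0.956\,(1-\beta^2/M^2)^{1/3}$ times the length of the optimal $95\%$ fixed-length interval. Second, the same set never undercovers, whatever the sample size, bandwidths, design or error distributions (Theorem~\ref{th3}). Third, we prove the inequality that makes this possible (Theorem~\ref{th2}). After one observation is replaced by two pseudo-observations, the one-sided EL ratio obeys the Wilks tail bound exactly, provided only that the means of the observations have a nonpositive sum.

The closest result to Theorem~\ref{th2} is the proof by Vlassis and Thomas (2026) of a conjecture of Gaffke (2005), which yields exact and efficient intervals for a common mean (Ming et al., 2026). It requires a constraint on each mean. In regression only a weighted sum of the means is controlled, and we need a different argument.

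Section~\ref{sec2} derives the benchmark. Section~\ref{sec3} constructs the confidence set and states its properties. Section~\ref{sec4} treats RDD, and Section~\ref{sec5} discusses limitations. The proofs are in the appendix.

\section{Limits of honest inference}\label{sec2}

\subsection{Methodological background}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)\in[-1,1]\times[0,1]$, with $m(x)=E(Y\mid X=x)$ and $\sigma^2(x)=\mathrm{Var}(Y\mid X=x)$. Fix an integer $s\ge1$ and a constant $M>0$. Let $\cM$ be the class of functions $g:[-1,1]\to[0,1]$ for which $g^{(s-1)}$ is Lipschitz with constant $M$. The usual choice in applications is $s=2$. The target is $\tau=L(m)$, where $L(g)=g(0)$.

Fix $\alpha\in(0,1/2)$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put $z_\alpha=\Phi^{-1}(1-\alpha)$. A sequence of confidence sets $C_n$ is \emph{honest} if
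\[
\liminf_{n\to\infty}\ \inf P(\tau\in C_n)\ge1-\alpha,
\]
where the infimum is over all laws of $(X,Y)$ with $m\in\cM$. It is \emph{exact} if the infimum is at least $1-\alpha$ for every $n$. The length $|C_n|$ means Lebesgue measure, so that
\begin{equation}\label{pratt}
E|C_n|=\int P(\theta\in C_n)\,d\theta .
\end{equation}
Throughout, $h=n^{-1/(2s+1)}$ and $\rho=2s/(2s+1)$. Note that $h^s=(nh)^{-1/2}$.

\subsection{A lower bound on false coverage}

We evaluate accuracy under the following conditions. The law of $(X,Y)$ may depend on $n$, but the constants in the conditions do not.

\begin{condition}\label{c1}
$X$ has a density $f$. As $n\to\infty$ and $x\to0\pm$ jointly, $f(x)\to f_\pm\in(0,\infty)$ and $\sigma^2(x)\to\sigma_\pm^2>0$.
\end{condition}

\begin{condition}\label{c2}
$m\in\cM$. For some $x_0>0$ and $\epsilon\in(0,1]$, the derivative $m^{(s)}$ is H\"older continuous of order $\epsilon$, with a fixed constant, on each of $(-x_0,0)$ and $(0,x_0)$. Its limits satisfy $m^{(s)}(0\pm)\to\beta_\pm\in(-M,M)$.
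\end{condition}

For $s=2$ and $\epsilon=1$, Condition~\ref{c2} corresponds to the third-order smoothness under which bias correction is usually analysed. Neither condition will be needed for coverage.

Write $\beta=(\beta_+,\beta_-)$. Let $\cD(\beta)$ be the set of functions $\Delta$ on $\mathbb R$ with $\Delta^{(s-1)}$ Lipschitz and $|\beta_\pm+\Delta^{(s)}(u)|\le M$ for almost all $u$ with $\pm u>0$. These are the local perturbations of $m$ that stay in the class. Define
\[
\|\Delta\|^2=\frac{f_+}{\sigma_+^2}\int_0^\infty\Delta^2+\frac{f_-}{\sigma_-^2}\int_{-\infty}^0\Delta^2,
\qquad
\omega(\beta)=\sup\{L(\Delta):\Delta\in\cD(\beta),\ \|\Delta\|\le1\},
\]
and, with $\mathsf N$ standard normal,
\[
D(t)=\bigg[\frac{|t|}{\omega\{\mathrm{sign}(t)\beta\}}\bigg]^{1/\rho},
\qquad
\cL(\beta)=\{\omega(\beta)+\omega(-\beta)\}\,E(z_\alpha-\mathsf N)_+^{\rho}.
\]

\begin{theorem}\label{th1}
Under Conditions~\ref{c1} and~\ref{c2}, every honest sequence $C_n$, randomized or not, satisfies
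\[
\liminf_{n\to\infty}P(\tau+th^s\in C_n)\ge\Phi\{z_\alpha-D(t)\}\quad\text{for all }t\ne0,
\qquad
\liminf_{n\to\infty}h^{-s}E|C_n|\ge\cL(\beta).
\]
\end{theorem}

Theorem~\ref{th1} is the bound of Pratt (1961) and Armstrong and Koles\'ar (2018), carried over to the present non-Gaussian model. It concerns one law at a time. The next result describes how it varies with the function.

\begin{proposition}\label{pr1}
{\rm(a)} $0<\omega(\beta)<\infty$ and $\cL(\beta)\le\cL(0)$.
{\rm(b)} $\cL(\beta)\to0$ as $\beta_+=\beta_-$ tends to $M$ or to $-M$.
{\rm(c)} If $s=1$ and $(f_\pm,\sigma_\pm,\beta_\pm)=(f_0,\sigma_0,\beta_0)$, then
$\omega(\beta)=\omega(-\beta)=\{3\sigma_0^2(M^2-\beta_0^2)/(2Mf_0)\}^{1/3}$.
\end{proposition}

\begin{remark}
The limiting length of a fixed-length interval does not depend on $\beta$. For $s=1$ and $\alpha=0.05$, Armstrong and Koles\'ar (2018) report that $\cL(0)$ is $95.6\%$ of the length of their optimal fixed-length interval. With part (c), this gives the ratio quoted in the introduction, which equals $0.68$ when $|\beta_0|=0.8M$. Parts (a) and (b) show that $\beta=0$ is where there is least to gain, and that the gain elsewhere can be arbitrarily large.
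\end{remark}

\section{Methodology}\label{sec3}

We construct the weights in Section~\ref{sec31}, calibrate the EL ratio in Section~\ref{sec32}, and show in Section~\ref{sec33} that the resulting set attains the bounds of Theorem~\ref{th1}.

\subsection{Construction of projection weights}\label{sec31}

Choose a window $H$ and a pilot bandwidth $b$ with $0<H<b\le1$. On each side of zero, let $\tilde m$ be the least squares polynomial of degree $s$ fitted to the observations with $H<|X_i|\le b$. Let $\tilde\sigma_\pm^2$ be $1/n$ plus the sample variance of those outcomes. If a side has at most $s$ distinct design points in this range, put $\tilde m=1/2$ and $\tilde\sigma_\pm^2=1$ there.

Inference uses the observations in $\cW=\{i:|X_i|\le H\}$, whose outcomes have played no part so far. Write $\tilde\sigma_i=\tilde\sigma_+$ if $X_i\ge0$ and $\tilde\sigma_i=\tilde\sigma_-$ otherwise, and define
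\[
\langle g_1,g_2\rangle_n=\sum_{i\in\cW}g_1(X_i)g_2(X_i)/\tilde\sigma_i^2,\qquad \|g\|_n^2=\langle g,g\rangle_n .
\]
For $\theta\in L(\cM)$, let $\tilde m_\theta$ minimize $\|\tilde m-g\|_n$ over $\{g\in\cM:L(g)=\theta\}$. This set is convex and compact, so a minimizer exists and its values at the design points in the window are unique. The \emph{projection weights} and the estimating functions are
\[
W_i(\theta)=\frac{\tilde m(X_i)-\tilde m_\theta(X_i)}{\tilde\sigma_i^2},
\qquad
Z_i(\theta)=W_i(\theta)\{Y_i-\tilde m_\theta(X_i)\},\qquad i\in\cW .
\]
Let $\cG$ be generated by all the $X_i$ and the $Y_i$ with $i\notin\cW$. At the true value, the optimality condition for a projection onto a convex set gives
\begin{equation}\label{proj}
\sum_{i\in\cW}E\{Z_i(\tau)\mid\cG\}=\langle\tilde m-\tilde m_\tau,\ m-\tilde m_\tau\rangle_n\le0 .
\end{equation}
Thus the bias has a known sign, however poor the pilot is. The individual terms in \eqref{proj} can have either sign.

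\begin{remark}
Projection onto a convex null hypothesis is the device of Donoho (1994) and Armstrong and Koles\'ar (2018). Choosing a test from held-out data goes back at least to Cox (1975); see also Wasserman, Ramdas and Balakrishnan (2020). Here holding out costs nothing asymptotically, because the best test concentrates at distance $O(h)$ from zero, while a smooth function is best estimated on a larger scale.
\end{remark}

\subsection{Corrected empirical likelihood}\label{sec32}

Given $\kappa>0$ and numbers $z_1,\dots,z_n\ge-\kappa$, delete one largest number and append two copies of $-\kappa$. Call the result $\tilde z_1,\dots,\tilde z_{n+1}$. Its one-sided empirical log-likelihood ratio is
\begin{align*}
l^\dagger(z;\kappa)&=-2\max\bigg\{\sum_{i=1}^{n+1}\log\{(n+1)p_i\}\ \bigg|\ p_i\ge0,\ \sum_{i=1}^{n+1}p_i=1,\ \sum_{i=1}^{n+1}p_i\tilde z_i\le0\bigg\}\\
&=2\max_{0\le\lambda<1/\kappa}\ \sum_{i=1}^{n+1}\log(1+\lambda\tilde z_i),
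\end{align*}
where the second line is the usual Lagrange dual.

\begin{theorem}\label{th2}
Let $Z_1,\dots,Z_n$ be independent, with $Z_i\ge-\kappa$ and $\sum_{i=1}^nE(Z_i)\le0$. Then, for every $n\ge1$ and $r>0$,
\[
P\{l^\dagger(Z;\kappa)\ge r^2\}\le1-\Phi(r)=\tfrac12P(\chi_1^2\ge r^2).
\]
\end{theorem}

\begin{remark}
The right side is the limit given by Wilks' theorem, so it cannot be lowered. Pseudo-observations have been used to improve the asymptotic calibration of EL (Chen, Variyath and Abraham, 2008), and Gaffke's statistic places one at the boundary of the support. For Bernoulli trials, a bound of this kind follows from the comparison theorem of Hoeffding (1956) and the normal bounds of Alfers and Dinges (1984) and Zubkov and Serov (2013).
\end{remark}

Put $\kappa(\theta)=\max_{i\in\cW}|W_i(\theta)|$, so that $|Z_i(\theta)|\le\kappa(\theta)$. Our confidence set is
\[
\widehat C_n=\big\{\theta\in L(\cM):\ l^\dagger\{Z(\theta);\kappa(\theta)\}\le z_\alpha^2\big\},
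\]
where the ratio is taken to be zero if there is no nonzero weight. The cutoff is the one-sided value $z_\alpha^2$, since the pilot has already chosen the direction of each test.

\begin{theorem}\label{th3}
For every $n$, $H$ and $b$, and every law with $m\in\cM$,
\[
P(\tau\in\widehat C_n\mid X_1,\dots,X_n)\ge1-\alpha .
\]
This remains true for any convex class $\cM$ of $[0,1]$-valued functions, any linear $L$, and any $\cG$-measurable pilot with positive $\tilde\sigma_i$. For a general class, one projects onto the closure of the set of vectors $(g(X_i))_{i\in\cW}$ with $g\in\cM$ and $L(g)=\theta$.
\end{theorem}

Theorem~\ref{th3} permits discrete designs, discrete outcomes, arbitrary heteroskedasticity and shape constraints.

\begin{remark}
Theorem~\ref{th2} also gives an exact version of the robust EL of Fang et al.\ (2025). Let $W_i$ be their weights at any nonrandom pair of bandwidths, normalized to sum to one. Put $B=\sup_{g\in\cM}|\sum_iW_ig(X_i)-g(0)|$ and $A=\sum_i|W_i|$. Apply $l^\dagger$ to
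\[
Z_i^\pm=\pm W_i(Y_i-\theta)-B|W_i|/A,\qquad \kappa=(1+B/A)\max_i|W_i| .
\]
The set of $\theta\in[0,1]$ for which both ratios are at most $z_{\alpha/2}^2$ covers $m(0)$ with probability at least $1-\alpha$.
\end{remark}

\subsection{Asymptotic optimality}\label{sec33}

\begin{condition}\label{c3}
As $n\to\infty$, $H/h\to\infty$, $H(\log n)^2/b\to0$ and $nHb^{2(s+\epsilon)}\to0$.
\end{condition}

The choice $H=h\log n$, $b=h(\log n)^4$ satisfies Condition~\ref{c3} for every $\epsilon>0$, so $\epsilon$ need not be known. For $s=2$ and $\epsilon=1$, the same $H$ can be paired with the customary pilot bandwidth $b\asymp n^{-1/7}$.

\begin{theorem}\label{th4}
Under Conditions~\ref{c1}--\ref{c3},
\[
P(\tau+th^s\in\widehat C_n)\to\Phi\{z_\alpha-D(t)\}\quad\text{for all }t\ne0,
\qquad
h^{-s}E|\widehat C_n|\to\cL(\beta).
\]
\end{theorem}

The set $\widehat C_n$ does not depend on $\beta$, $f$, $\sigma$ or $t$, yet it meets both bounds of Theorem~\ref{th1} for all of them. It is therefore asymptotically uniformly most accurate at smooth functions. Since the law may vary with $n$, the associated test of a fixed value of $\tau$ is asymptotically uniformly most powerful against smooth local alternatives on both sides. The comparison includes procedures that are only asymptotically honest, so exactness has no first-order cost.

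\begin{remark}\label{rm:worst}
As with other forms of nonparametric superefficiency (Brown, Low and Zhao, 1997), the set can be longer at functions that mislead the pilot. This is easy to limit. Take a local polynomial estimate of degree $s-1$ at bandwidth $h$, plus or minus the sum of its worst-case bias and Hoeffding's deviation bound at level $\alpha_n$. For designs as in Condition~\ref{c1}, this interval has length $O_P\{h^s\log^{1/2}(2/\alpha_n)\}$ uniformly over $\cM$. Its intersection with $\widehat C_n$, computed at level $\alpha-\alpha_n$, is exact. The intersection still satisfies Theorem~\ref{th4} if $\alpha_n\to0$, however slowly.
\end{remark}

\section{Regression discontinuity designs}\label{sec4}

\subsection{Sharp RDD}

Suppose that treatment is received exactly when $X\ge0$. In this section, $\cM=\cM_M$ consists of the $[0,1]$-valued functions whose $(s-1)$th derivative is $M$-Lipschitz separately on $[-1,0)$ and on $[0,1]$, and
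\[
L(g)=g(0)-g(0-).
\]
Then $\tau=L(m)$ is the average treatment effect at the cutoff. The set $\widehat C_n$ is defined as in Section~\ref{sec3} with this class and functional. The level of $m$ at the cutoff and its lower-order derivatives need no separate treatment, as they are handled by the projection.

\subsection{Fuzzy and quantile RDD}

In a fuzzy design, let $T\in\{0,1\}$ indicate treatment. Assume that the regression functions $m_Y$ and $m_T$ of $Y$ and $T$ belong to $\cM_{M_Y}$ and $\cM_{M_T}$. The effect $\tau_{\rm F}$ solves $L(m_Y)=\tau_{\rm F}L(m_T)$. Following the Anderson--Rubin approach of Noack and Rothe (2024), form
\[
Y_i(\theta)=\{Y_i-\theta T_i+\max(\theta,0)\}/(1+|\theta|)\in[0,1].
\]
Retain $\theta$ if the set built from these outcomes, with $M=(M_Y+|\theta|M_T)/(1+|\theta|)$, contains zero.

For a quantile effect in a sharp design, $Y$ may be unbounded. Assume that $F(y\mid x)=P(Y\le y\mid X=x)$ belongs to $\cM$ as a function of $x$, for each $y$. Fix $\xi\in(0,1)$, let $q_\pm$ satisfy $F(q_\pm\mid0\pm)=\xi$, and put $\tau_{\rm Q}=q_+-q_-$. For each $(\theta,q)$, use the outcomes $I\{Y_i\le q+\theta I(X_i\ge0)\}$ and project onto $\{g\in\cM:g(0)=g(0-)=\xi\}$. Retain $\theta$ if the ratio is at most $z_\alpha^2$ for some $q$.

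\begin{corollary}\label{cor1}
For every $n$, these three sets cover $\tau$, $\tau_{\rm F}$ and $\tau_{\rm Q}$, respectively, with conditional probability at least $1-\alpha$ given the design. In the fuzzy case, no lower bound on $|L(m_T)|$ is needed.
\end{corollary}

\subsection{Asymptotic properties}

For the sharp design, define $\cD(\beta)$ by imposing the Lipschitz condition separately on $(-\infty,0)$ and $[0,\infty)$. Define $\omega$, $D$ and $\cL$ as before, with $L$ the jump at zero.

\begin{theorem}\label{th5}
In the sharp RDD, Theorem~\ref{th1}, Proposition~\ref{pr1}(a) and Theorem~\ref{th4} hold with these definitions. In particular, $\widehat C_n$ is exact and asymptotically uniformly most accurate under Conditions~\ref{c1}--\ref{c3}.
\end{theorem}

\section{Discussion}\label{sec5}

A pilot fit can be used at no risk to coverage, and at smooth functions it recovers all the accuracy that honesty allows. Several limitations should be kept in mind.

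The constant $M$ must be specified, which is unavoidable (Low, 1997; Armstrong and Koles\'ar, 2018). Some known restriction on the tails is also necessary (Bahadur and Savage, 1956). If one knows only that $E(|Y|^q\mid X)\le K$ for some $q>1$, clipping $Y$ at $\pm c$ moves the regression function by at most $Kc^{1-q}$. Enlarging $\cM$ by this amount preserves convexity, so Theorem~\ref{th3} applies after rescaling. We have not proved optimality in that case, nor for the fuzzy and quantile sets.

The set $\widehat C_n$ need not be an interval. Its convex hull is exact, but Theorem~\ref{th4} does not apply to the hull, and the best constant among intervals remains open. The accuracy results are asymptotic, and we have not studied finite-sample lengths numerically. Finally, we do not know whether one pseudo-observation would suffice in Theorem~\ref{th2}.

\appendix
\section*{Appendix}

Appendices~\ref{appA} and~\ref{appC} treat the interior point and the sharp RDD together, and so also prove Theorem~\ref{th5}. The letter $C$ denotes constants that may change from line to line.

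\section{Proofs of Proposition~\ref{pr1} and Theorem~\ref{th1}}\label{appA}

Let $|\Delta^{(s)}|\le2M$ almost everywhere on an interval $J$ of length $a$. On $J$, the function $\Delta$ is a polynomial of degree $s-1$ plus a remainder whose $k$th derivative is $O(a^{s-k})$. Equivalence of norms on polynomials gives
\begin{equation}\label{interp}
a^k\sup_J|\Delta^{(k)}|\le C\bigg\{a^s+\Big(a^{-1}\int_J\Delta^2\Big)^{1/2}\bigg\},\qquad 0\le k<s .
\end{equation}
Since $a$ is arbitrary, every $\Delta\in\cD(\beta)$ with finite norm satisfies $\Delta^{(k)}(u)\to0$ as $|u|\to\infty$, for all $k<s$.

\paragraph{Proof of Proposition~\ref{pr1}.}
Finiteness of $\omega$ follows from \eqref{interp}. A small smooth bump shows that $\omega>0$, since $|\beta_\pm|<M$. The constraints defining $\omega$ are jointly convex in $(\Delta,\beta)$. Hence $\omega$ is concave and $\omega(\beta)+\omega(-\beta)\le2\omega(0)$, proving (a).

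For (b), take any $\Delta_j\in\cD(\beta_j)$ with $\|\Delta_j\|\le1$, where both coordinates of $\beta_j$ tend to $M$, or both to $-M$. By \eqref{interp} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly, with its first $s-1$ derivatives. The limit $\Delta$ is square integrable, and $\Delta^{(s-1)}$ is Lipschitz and monotone on $\mathbb R$. As $\Delta^{(s-1)}$ vanishes at both infinities, it is zero. Thus $\Delta=0$ and $L(\Delta_j)\to0$.

For (c), the function of least norm with $\Delta(0)=t>0$ is the tent with slopes $M-\beta_0$ and $-(M+\beta_0)$. Its squared norm is $2Mf_0t^3/\{3\sigma_0^2(M^2-\beta_0^2)\}$. Setting this equal to one gives the formula. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{th1}.}
The map $\Delta(u)\mapsto c^s\Delta(u/c)$ preserves $\cD(\beta)$, multiplies $L(\Delta)$ by $c^s$, and multiplies $\|\Delta\|$ by $c^{s/\rho}$. Also $-\cD(\beta)=\cD(-\beta)$. Therefore
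\begin{equation}\label{Dt}
D(t)=\inf\{\|\Delta\|:\Delta\in\cD(\beta),\ L(\Delta)=t\}.
\end{equation}
This infimum is unchanged if we require $\Delta$ to have compact support and to satisfy its derivative constraint with some $M'<M$. To see this, replace $\Delta$ on $[K,K+1]$ by the polynomial of degree $2s-1$ whose derivatives of order below $s$ match those of $\Delta$ at $K$ and vanish at $K+1$. Put $\Delta=0$ beyond $K+1$, and do the same on the left. The coefficients of these polynomials, centred at $\pm K$, tend to zero as $K\to\infty$. The new function is thus in $\cD(\beta)$ for large $K$, and its norm tends to $\|\Delta\|$. Replacing it by $\Delta(cu)$, with $c<1$ close to one, gives $M'=c^sM+(1-c^s)\max|\beta_\pm|<M$.

Fix such a $\Delta$ with $L(\Delta)=t$, and put $\delta(x)=h^s\Delta(x/h)$. Since $\sigma^2\le m(1-m)$, the function $m$ is bounded away from zero and one near the origin. By Condition~\ref{c2}, $m+\delta\in\cM$ for large $n$. Define a law $Q$ by
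\[
dQ/dP=1+\zeta,\qquad \zeta=\delta(X)\{Y-m(X)\}/\sigma^2(X),
\]
with $\zeta=0$ where $\delta(X)=0$. We have $|\zeta|\le Ch^s$ and $E(\zeta\mid X)=0$. Under $Q$, the design is unchanged, the regression function is $m+\delta$, and the target is $\tau+th^s$. Moreover $nE(\zeta^2)\to\|\Delta\|^2$. The log-likelihood ratio of the sample therefore converges under $P$ to $N(-\|\Delta\|^2/2,\|\Delta\|^2)$.

By honesty, the test that rejects when $\tau+th^s\notin C_n$ has asymptotic level $\alpha$ under $Q$. By the Neyman--Pearson lemma, its power under $P$ is at most $\Phi(\|\Delta\|-z_\alpha)+o(1)$. Taking the infimum over $\Delta$ proves the first claim. The second follows from \eqref{pratt}, Fatou's lemma and
\begin{equation}\label{integral}
\int_{\mathbb R}\Phi\{z_\alpha-D(t)\}\,dt=E\int_{\mathbb R}I\{D(t)\le z_\alpha-\mathsf N\}\,dt=\cL(\beta).
\end{equation}
\hfill$\Box$

\section{Proof of Theorem~\ref{th2}}\label{appB}

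By scaling, take $\kappa=1$. We move the law of the sample along a monotone path indexed by the Lagrange multiplier $\lambda<1$. The formula of Russo (1981) writes the derivative of the rejection probability as a sum over pivotal configurations. We show that each term has at most a fraction $\Phi(-r)$ of its integral on $\lambda<0$.

\subsection{Two analytic lemmas}

Put $\chi(\lambda)=\lambda^2/\{2(1-\lambda)\}$, and read the logarithm of a nonpositive number as $-\infty$. Let $\cK$ be the set of functions $F:(-\infty,1)\to[-\infty,\infty)$ that are smooth near zero, have $F(0)=0$ and $F''(0)\le0$, and satisfy
\begin{equation}\label{cone}
F(\lambda)\ge F'(0)\lambda+F''(0)\chi(\lambda)\quad(0\le\lambda<1),
\end{equation}
with the reverse inequality for $\lambda<0$. The set $\cK$ contains $c\lambda$ for every real $c$ and is closed under addition.

\begin{lemma}\label{lem1}
If $-1<y_0\le0$, $y_1\ge-1$ and $|y_1|\ge|y_0|$, then $F(\lambda)=\log\{(1+\lambda y_1)/(1+\lambda y_0)\}$ belongs to $\cK$. In particular,
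\begin{equation}\label{logineq}
\log(1+\lambda y)\ge\lambda y-y^2\chi(\lambda)\qquad(y\ge-1,\ 0\le\lambda<1).
\end{equation}
\end{lemma}

\begin{proof}
We have $F'(0)=y_1-y_0$ and $F''(0)=y_0^2-y_1^2\le0$. The value $F=-\infty$ occurs only for $\lambda<0$, where it satisfies the required inequality. Elsewhere,
\[
F(\lambda)-F'(0)\lambda-F''(0)\chi(\lambda)=\frac{\lambda^3}{1-\lambda}\int_{y_0}^{y_1}\frac{y(1+y)}{1+\lambda y}\,dy ,
\]
so it suffices to show that the integral is nonnegative. If $y_1\le y_0$, the integrand is nonpositive and the limits are reversed. If $y_1\ge|y_0|$, the integrand exceeds $y$ by $y^2(1-\lambda)/(1+\lambda y)\ge0$, and $\int_{y_0}^{y_1}y\,dy\ge0$.
\end{proof}

\begin{lemma}\label{lem2}
Let $\ell(\lambda)=\sum_j\log(1+\lambda y_j)$ be a finite sum in which all $y_j\ge-1$ and some $y_j=-1$. Suppose that $\max_{[0,1)}\ell\ge r^2/2$, where $r>0$. If $\Psi\in\cK$, $\Psi''(0)<0$ and $\Psi\ge\ell$ on $[0,1)$, then
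\[
I_-:=\int_{-\infty}^0\frac{e^{\Psi(\lambda)}}{1-\lambda}\,d\lambda\ \le\ \frac{\Phi(-r)}{\Phi(r)}\,I_+,
\qquad\text{where}\quad I_+:=\int_0^1\frac{e^{\Psi(\lambda)}}{1-\lambda}\,d\lambda .
\]
\end{lemma}

\begin{proof}
Put $S=\Psi'(0)$, $V=-\Psi''(0)$ and $S_0=\ell'(0)$. Concavity of $\ell$ and $\Psi\ge\ell$ give $S\ge S_0>0$. We use the variable $t=-\log(1-\lambda)$, for which $dt=d\lambda/(1-\lambda)$.

\emph{Step 1: a lower bound for $I_+$.} Let $\ell$ attain its maximum $r_0^2/2$ at $\hat\lambda>0$, corresponding to $\hat t$. For $t\ge0$ put $\psi(t)=r_0^2/2-\ell$ and $u(t)=\mathrm{sign}(t-\hat t)\{2\psi(t)\}^{1/2}$. The maximum is nondegenerate, so $u$ is smooth. It increases from $-r_0$ to infinity, and $u'(0)=S_0/r_0$. We claim that $u$ is concave.

Fix $t\neq\hat t$ and define
\[
\eta_j=\frac{y_j(1-\lambda)}{1+\lambda y_j}\ge-1,\qquad a=\sum_j\eta_j,\qquad v=\sum_j\eta_j^2 .
\]
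Since $d\eta_j/dt=-\eta_j(1+\eta_j)$, we have $\psi'=-a$ and $\psi''=a+v$. Hence
\[
u''=\{2\psi(a+v)-a^2\}/u^3 .
\]
The identity $1+\{\lambda+k(1-\lambda)\}y_j=(1+\lambda y_j)(1+k\eta_j)$ shows that $\psi=\max_k\sum_j\log(1+k\eta_j)$. The maximum is attained at $k=(\hat\lambda-\lambda)/(1-\lambda)$.

If $t<\hat t$, then $a>0$ and $u<0$. Applying \eqref{logineq} with $k=a/(a+v)$ gives $\psi\ge a^2/\{2(a+v)\}$, so $u''\le0$.

If $t>\hat t$, then $a<0$ and $u>0$, and we may assume $a+v>0$. For $k>0$, $\eta\ge-1$ and $k\eta<1$,
\[
\log(1-k\eta)=-k\eta-\eta^2\int_0^k\frac{x\,dx}{1-x\eta}\le-k\eta-\eta^2\{k-\log(1+k)\}.
\]
Sum over $j$ and maximize over $k>0$. With $w=|a|/v<1$, this gives
\[
\psi\le v\{-w-\log(1-w)\}\le v\chi(w)=a^2/\{2(a+v)\}.
\]
Again $u''\le0$, which proves the claim.

Consequently $dt/du\ge r_0/S_0\ge r_0/S$, and
\begin{equation}\label{right}
I_+\ge\int_0^\infty e^{(r_0^2-u^2)/2}\,dt\ge\frac{r_0\Phi(r_0)}{S\phi(r_0)}\ge\frac{r\Phi(r)}{S\phi(r)} .
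\end{equation}

\emph{Step 2: comparison with $B=S\lambda-V\chi(\lambda)$.} Since $\Psi\in\cK$, we have $\Psi\le B$ for $t<0$ and $\Psi\ge B$ for $t>0$. Define $c,t_1>0$ by $c\sinh t_1=S$ and $c\cosh t_1=S+V$. Because $\chi(\lambda)=\cosh t-1$,
\[
B=c\{\cosh t_1-\cosh(t-t_1)\}=(r_1^2-x^2)/2,
\]
where $x=2\sqrt c\,\sinh\{(t-t_1)/2\}$ and $r_1=2\sqrt c\,\sinh(t_1/2)$. The point $t=0$ corresponds to $x=-r_1$. The Jacobian $J(x)=dt/dx=(c+x^2/4)^{-1/2}$ is even and decreasing in $|x|$, and $J(r_1)=r_1/S$.

Suppose that $r_1\ge r$. The probability density proportional to $\phi(x)J(x)$ is even, and its ratio to $\phi$ decreases in $|x|$. It therefore gives mass at most $\Phi(-r_1)\le\Phi(-r)$ to $(-\infty,-r_1]$. The conclusion follows from the comparison of $\Psi$ with $B$.

Suppose instead that $r_1<r$. The function $x\Phi(-x)/\phi(x)=\int_0^\infty\exp\{-y-y^2/(2x^2)\}\,dy$ increases on $(0,\infty)$. Thus
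\[
I_-\le\int_{-\infty}^{-r_1}e^{(r_1^2-x^2)/2}J(x)\,dx\le\frac{r_1\Phi(-r_1)}{S\phi(r_1)}\le\frac{r\Phi(-r)}{S\phi(r)},
\]
and the conclusion follows from \eqref{right}.
\end{proof}

\subsection{Tilting a two-point distribution}

\begin{lemma}\label{lem3}
Let $Z$ take the two values $-1\le\lo<\hi$ with positive probabilities, and let $\mu=E(Z)$. There are smooth functions $\vartheta$ and $G>0$ on $(-\infty,1)$, with $\vartheta(0)=0$ and $\vartheta'>0$, such that $\Lambda(\lambda,z)=1+\vartheta(\lambda)(z-\mu)$ has the following properties.
\begin{itemize}
\item[\rm(a)] $\Lambda(\lambda,\lo)>0$ for all $\lambda<1$, and $\Lambda(\lambda,\hi)<0$ for all sufficiently negative $\lambda$.
\item[\rm(b)] For $z\in\{\lo,\hi\}$, we have $\log\Lambda(\cdot,z)\in\cK$, and $\Lambda(\lambda,z)\ge(1+\lambda z)e^{-\lambda\mu}$ on $[0,1)$.
\item[\rm(c)] $\log G\in\cK$ and $(\log G)''(0)<0$. Also $(1-\lambda)\vartheta'\le G$ on $(-\infty,0)$, while on $[0,1)$,
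\[
(1-\lambda)\vartheta'(\lambda)\ge G(\lambda)\ge(1-\lambda)^2\{1+\lambda\min(\hi,0)\}e^{-\lambda\mu}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case $\mu\le0$.} Put $\gamma=\min\{|\mu|,(\hi-\mu)/2\}\in[0,1)$ and
\[
\vartheta(\lambda)=\frac{\lambda}{1-\gamma\lambda},\qquad G(\lambda)=\Big(\frac{1-\lambda}{1-\gamma\lambda}\Big)^2=(1-\lambda)^2\vartheta'(\lambda).
\]
Then $\Lambda=(1+\lambda y_1)/(1+\lambda y_0)$ with $y_0=-\gamma$ and $y_1=z-\mu-\gamma$. For $z=\lo$ we have $\lo\le y_1<-\gamma$. For $z=\hi$ we have $y_1\ge\gamma$ and $y_1>0$. This gives (a), and Lemma~\ref{lem1} gives both claims of membership in $\cK$. Moreover $(\log G)''(0)=-2(1-\gamma^2)<0$.

With $\varphi(x)=x-\log(1+x)\ge0$, the inequality in (b) reads
\[
\varphi(\lambda y_1)\le\varphi(\lambda z)+\varphi(\lambda y_0).
\]
If $\gamma=|\mu|$, it holds because $y_1=z$. Otherwise, for $z=\lo$ use $\varphi(\lambda y_1)\le\varphi(\lambda\lo)$. For $z=\hi$ use $y_1=\gamma$ and $\varphi(\lambda\gamma)\le\varphi(-\lambda\gamma)$.

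The comparisons of $(1-\lambda)\vartheta'$ with $G$ are immediate. The last inequality in (c) follows from $(1-\gamma\lambda)^{-2}\ge e^{2\gamma\lambda}$ and $2\gamma+\mu=\min(|\mu|,\hi)\ge\min(\hi,0)$.

\emph{Case $\mu>0$.} Put $a=\max(\lo,0)$, $c=a-\lo\in[0,1]$ and $\nu=\mu-a>0$. Define
\[
\vartheta(\lambda)=\frac{1-(1-c\lambda)e^{-\nu\lambda}}{c+\nu},\qquad G(\lambda)=(1-\lambda)\vartheta'(\lambda).
\]
Then $\Lambda(\lambda,\lo)=(1-c\lambda)e^{-\nu\lambda}$ and $\vartheta'(\lambda)=(1-c'\lambda)e^{-\nu\lambda}$, where $c'=c\nu/(c+\nu)\in[0,1]$. As $\vartheta(-\infty)=-\infty$, part (a) holds. Part (c) and $\log\Lambda(\cdot,\lo)\in\cK$ follow from Lemma~\ref{lem1} and $\nu\le\mu$.

Next let $F=\log\Lambda(\cdot,\hi)$. Both $\vartheta'$ and $-\vartheta''=\{c'+\nu(1-c'\lambda)\}e^{-\nu\lambda}$ are positive and decreasing, and $\Lambda=\Lambda(\cdot,\hi)$ is increasing. Hence
\[
-F''=\{(\hi-\mu)\vartheta'/\Lambda\}^2+(\hi-\mu)(-\vartheta'')/\Lambda
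\]
is positive and decreasing wherever $\Lambda>0$. It follows that $F\ge F'(0)\lambda+F''(0)\lambda^2/2$ for $\lambda\ge0$, with the reverse inequality for $\lambda<0$. Since $\chi(\lambda)-\lambda^2/2$ has the sign of $\lambda$, we get $F\in\cK$.

Finally, for $0\le\lambda<1$ we show that
\[
\Lambda(\lambda,z)\ge\{1+\lambda(z-a)\}e^{-\nu\lambda}\ge(1+\lambda z)e^{-\lambda\mu}.
\]
The first inequality is an equality at $z=\lo$. It holds at $z=\hi$ because, with $z=Z$, the left side has mean one and the middle has mean $(1+\nu\lambda)e^{-\nu\lambda}\le1$. The second is trivial if $a=0$. If $a>0$, it follows from $z\ge a$ and $e^{\lambda a}\ge1+\lambda a$.
\end{proof}

\subsection{Completion of the proof}

We have
\begin{equation}\label{dual}
\tfrac12\,l^\dagger(z;1)=\max_{0\le\lambda<1}\ \min_k\Big\{2\log(1-\lambda)+\sum_{j\ne k}\log(1+\lambda z_j)\Big\}.
\end{equation}
So the set $A=\{z:l^\dagger(z;1)\ge r^2\}$ is increasing in each coordinate. Every $z\in A$ has $\max_jz_j>0$ and, by $\log(1+x)\le x$, also $\sum_jz_j>0$.

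Adding a nonnegative constant to $Z_1$, we may assume that the means $\mu_j=E(Z_j)$ sum to zero. Every integrable law on $[-1,\infty)$ is a mixture of laws on at most two points of $[-1,\infty)$ with the same mean. This classical fact is proved in Section~4 of Vlassis and Thomas (2026). Conditioning on the mixing variables, we may assume that each $Z_j$ is either constant or takes two values $\lo_j<\hi_j$, with $q_j=P(Z_j=\hi_j)\in(0,1)$.

For the two-point variables take $\vartheta_j,G_j,\Lambda_j$ from Lemma~\ref{lem3}. For the constant ones put $\Lambda_j=1$, which also satisfies Lemma~\ref{lem3}(b). Let $P_\lambda$ be the product law with
\[
P_\lambda(Z_j=\hi_j)=q_j(\lambda)=q_j\,\Lambda_j(\lambda,\hi_j)_+
\]
for each two-point variable. Since $E\Lambda_j(\lambda,Z_j)=1$, Lemma~\ref{lem3}(a) shows that $q_j(\lambda)<1$. For either value $z$ of $Z_j$,
\[
P_\lambda(Z_j=z)\le P(Z_j=z)\Lambda_j(\lambda,z)_+,\qquad 0\le q_j'(\lambda)\le q_j(\hi_j-\mu_j)\vartheta_j'(\lambda)\quad\text{a.e.},
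\]
and both upper bounds are equalities for $\lambda\ge0$.

Put $\pi(\lambda)=P_\lambda(A)$. For sufficiently negative $\lambda$, every variable takes its lowest value. These values have a nonpositive sum, so $\pi(\lambda)=0$ there.

Call $(i,z_{-i})$ pivotal if $Z_i$ is nonconstant, $(\hi_i,z_{-i})\in A$ and $(\lo_i,z_{-i})\notin A$. The probability $\pi$ is multilinear in the $q_j(\lambda)$ and $A$ is increasing. Therefore, almost everywhere,
\[
\pi'(\lambda)=\sum_{(i,z_{-i})\text{ pivotal}}q_i'(\lambda)\,P_\lambda(Z_{-i}=z_{-i}).
\]
For each pivotal pair, put
\[
w=q_i(\hi_i-\mu_i)P(Z_{-i}=z_{-i}),\qquad \Psi=\log G_i+\sum_{j\ne i}\log\Lambda_j(\cdot,z_j).
\]
By Lemma~\ref{lem3}(c), the corresponding term is at most $we^{\Psi}/(1-\lambda)$ for $\lambda<0$, and at least this for $\lambda\ge0$. Integrating, in the notation of Lemma~\ref{lem2},
\begin{equation}\label{russo}
\pi(0)\le\sum wI_-,\qquad 1-\pi(0)\ge\sum wI_+ .
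\end{equation}

It remains to check the hypotheses of Lemma~\ref{lem2}. By Lemma~\ref{lem3}, $\Psi\in\cK$ and $\Psi''(0)<0$. The exponential factors in parts (b) and (c) of that lemma cancel because $\sum_j\mu_j=0$. Hence, on $[0,1)$,
\[
\Psi(\lambda)\ge\ell(\lambda):=2\log(1-\lambda)+\log\{1+\lambda\min(\hi_i,0)\}+\sum_{j\ne i}\log(1+\lambda z_j).
\]
The largest coordinate of $(\hi_i,z_{-i})\in A$ is at least $\max(\hi_i,0)$. So $\ell$ dominates the function maximized in \eqref{dual} at this point, and $\max\ell\ge r^2/2$. Lemma~\ref{lem2} and \eqref{russo} now give
\[
\pi(0)\le\{1-\pi(0)\}\,\Phi(-r)/\Phi(r),
\]
that is, $P(Z\in A)=\pi(0)\le\Phi(-r)$. \hfill$\Box$

\section{Proofs of Theorem~\ref{th3}, Corollary~\ref{cor1} and Theorem~\ref{th4}}\label{appC}

\subsection{Exact coverage}

Given $\cG$, the variables $Z_i(\tau)$ are independent and bounded below by $-\kappa(\tau)$. They satisfy \eqref{proj}, which uses only that $m$ lies in the convex set onto which we project. Theorem~\ref{th2} with $r=z_\alpha$ proves Theorem~\ref{th3}.

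The sharp case of Corollary~\ref{cor1} is an instance of Theorem~\ref{th3}. In the fuzzy case, the regression function of $Y_i(\tau_{\rm F})$ lies in the stated class and has no jump. In the quantile case, at $(\theta,q)=(\tau_{\rm Q},q_-)$, the regression function of the indicators lies in the stated convex set. The same argument applies to both. \hfill$\Box$

\subsection{The pilot fit}

Condition~\ref{c3} implies $b\to0$. Consider the intervals $J$ contained in $[-b,0)$ or in $[0,b]$ with $|J|\ge h/\log n$. With probability $1-O(n^{-1})$, each contains $\{1+o(1)\}nf_\pm|J|$ design points, uniformly in $J$. This follows from Bernstein's inequality and a union bound over intervals with endpoints on a grid of mesh $1/n$.

On this event, take any interval of length at least $h$ within $[-b,0)$ or $[0,b]$. After rescaling it to $[0,1]$, its design points are asymptotically uniformly distributed, uniformly over such intervals. The normalized Gram matrices of polynomials of degree at most $s$ therefore have eigenvalues bounded away from zero and infinity.

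In the basis $(x/b)^k$, each coefficient of $\tilde m$ is thus a linear combination of $O(nb)$ outcomes with weights $O\{(nb)^{-1}\}$. The fit reproduces polynomials of degree $s$, so Condition~\ref{c2} bounds its bias by $Cb^{s+\epsilon}$. By Hoeffding's inequality, $e=\tilde m-m$ satisfies
\[
\sup_{|x|\le H}|e(x)|\le C\{b^{s+\epsilon}+(nb)^{-1/2}\log n\}
\]
with probability $1-O(n^{-1})$. By Condition~\ref{c3}, this bound is $o\{(nH)^{-1/2}\}$.

The functions in $\cM$ are uniformly Lipschitz on each side of zero. So Hoeffding's inequality and Condition~\ref{c1} also give $\tilde\sigma_\pm^2=\sigma_\pm^2+o(1)$ with probability $1-O(n^{-1})$. We have obtained events $\mathcal E_n\in\cG$, of probability $1-O(n^{-1})$, on which the design is regular in the above sense and, uniformly,
\begin{equation}\label{good}
\|e\|_n=o(1),\qquad \sup_{|x|\le H}|e(x)|=o(h^s),\qquad \tilde\sigma_\pm^2=\sigma_\pm^2+o(1).
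\end{equation}
In the next two subsections we work on $\mathcal E_n$, with $n$ large, conditionally on $\cG$.

\subsection{A uniform bound on false coverage}

Let $\theta=\tau+th^s\in L(\cM)$; other values of $\theta$ are never covered. Suppress $\theta$ in $W_i$, $Z_i$ and $\kappa$, and put
\[
d=\|\tilde m-\tilde m_\theta\|_n,\qquad \delta=\tilde m_\theta-m,\qquad S=\sum_{i\in\cW}Z_i,\qquad V=\sum_{i\in\cW}Z_i^2 .
\]
Then $\|\delta\|_n=d+o(1)$, and $|\delta^{(s)}|\le2M$ almost everywhere on each side of zero.

Every point of $[-H,H]$ lies in an interval of length $h$ contained in $[-H,0)$ or $[0,H]$. On that interval, $\delta$ is a polynomial of degree $s-1$ plus $O(h^s)$. The bound on the Gram matrices and $(nh)^{-1/2}=h^s$ give the first of the inequalities
\begin{equation}\label{sup}
\sup_{|x|\le H}|\delta(x)|\le Ch^s(1+d),\qquad \kappa\le Ch^s(1+d),\qquad |t|\le C(1+d).
\end{equation}
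The second follows from $W_i=\{e(X_i)-\delta(X_i)\}/\tilde\sigma_i^2$, and the third from $L(\delta)=th^s$. By \eqref{good},
\begin{equation}\label{moments}
E(S\mid\cG)=d^2-\langle\tilde m-\tilde m_\theta,e\rangle_n=d^2+o(1)\,d,\qquad \mathrm{Var}(S\mid\cG)=d^2\{1+o(1)\}.
\end{equation}

Since $|Z_i|\le\kappa$, the corrected sample has sum at least $S-3\kappa$ and sum of squares at most $V+2\kappa^2$. Suppose that $S>3\kappa$. Taking $\lambda=(S-3\kappa)/(V+\kappa S)$ in the dual formula and applying \eqref{logineq}, rescaled by $\kappa$, yields
\begin{equation}\label{selfnorm}
l^\dagger(Z;\kappa)\ge\frac{(S-3\kappa)^2}{V+\kappa S}.
\end{equation}
Both $V$ and $\kappa^2$ are at most $\sum_iW_i^2\le Cd^2$. Hence $\theta\in\widehat C_n$ forces $S\le Cd$. Chebyshev's inequality, \eqref{moments} and \eqref{sup} now give
\begin{equation}\label{dom}
P(\theta\in\widehat C_n\mid\cG)\le\frac{C}{(1+d)^2}\le\frac{C}{1+t^2},
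\end{equation}
with constants that do not depend on $t$.

\subsection{The limit at a fixed false value}

Fix $t\ne0$ and any sequence of realizations in $\mathcal E_n$. We show that
\begin{equation}\label{goal}
\limsup_{n\to\infty}P(\theta\in\widehat C_n\mid\cG)\le\Phi\{z_\alpha-D(t)\}.
\end{equation}
Passing to a subsequence, assume that $d\to d_0\in[0,\infty]$. If $d_0=\infty$, then \eqref{dom} suffices. So let $d_0<\infty$.

By \eqref{sup}, the functions $\Delta_n(u)=h^{-s}\delta(hu)$ are uniformly bounded on $|u|\le H/h$, and $H/h\to\infty$. Their $s$th derivatives are bounded by $2M$. By \eqref{interp} and the Arzel\`a--Ascoli theorem, a further subsequence converges locally uniformly, with its first $s-1$ derivatives, to a function $\Delta$ with $L(\Delta)=t$. In the RDD, this holds separately on each half-line, up to the origin.

We have $|\Delta_n^{(s)}(u)+m^{(s)}(hu)|\le M$ almost everywhere, and $m^{(s)}(hu)\to\beta_\pm$ locally uniformly. Hence $\Delta\in\cD(\beta)$. For each $K>0$, regularity of the design gives
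\[
\|\delta\|_n^2\ge\frac1{nh}\sum_{|X_i|\le Kh}\frac{\Delta_n(X_i/h)^2}{\tilde\sigma_i^2}\ \longrightarrow\ \frac{f_+}{\sigma_+^2}\int_0^K\Delta^2+\frac{f_-}{\sigma_-^2}\int_{-K}^0\Delta^2 .
\]
Letting $K\to\infty$ and using \eqref{Dt}, we get $d_0\ge\|\Delta\|\ge D(t)>0$.

By \eqref{sup}, $\kappa\to0$. So \eqref{moments} and Lindeberg's theorem show that $S$ converges in distribution to $N(d_0^2,d_0^2)$. Furthermore,
\[
E(V\mid\cG)=\sum_{i\in\cW}W_i^2\{\sigma^2(X_i)+\delta(X_i)^2\}\to d_0^2,\qquad \mathrm{Var}(V\mid\cG)\le\kappa^2E(V\mid\cG)\to0 .
\]
By \eqref{selfnorm}, the upper limit in \eqref{goal} is at most $\Phi(z_\alpha-d_0)\le\Phi\{z_\alpha-D(t)\}$. This proves \eqref{goal}.

\subsection{Completion of the proof of Theorem~\ref{th4}}

The sequence of realizations was arbitrary, so \eqref{goal} holds uniformly on $\mathcal E_n$. As $P(\mathcal E_n)\to1$, it also holds unconditionally. Since $|\widehat C_n|\le2$,
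\[
h^{-s}E|\widehat C_n|\le\int_{\mathbb R}P\big(\{\tau+th^s\in\widehat C_n\}\cap\mathcal E_n\big)\,dt+O(h^{-s}n^{-1}),
\]
and the last term tends to zero. The integrand is dominated by the integrable bound in \eqref{dom}. The reverse Fatou lemma and \eqref{integral} give $\limsup_nh^{-s}E|\widehat C_n|\le\cL(\beta)$.

The set $\widehat C_n$ is honest by Theorem~\ref{th3}, so Theorem~\ref{th1} supplies the matching lower bounds. This proves Theorem~\ref{th4} and completes the proof of Theorem~\ref{th5}. \hfill$\Box$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alfers, D. and Dinges, H. (1984). A normal approximation for beta and gamma tail probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 65, 399--420.

Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.

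Brown, L. D., Low, M. G. and Zhao, L. H. (1997). Superefficiency in nonparametric function estimation. \emph{Ann. Statist.} 25, 2607--2625.

Cai, T. T. and Low, M. G. (2004). An adaptation theory for nonparametric confidence intervals. \emph{Ann. Statist.} 32, 1805--1840.

Cai, T. T., Low, M. G. and Xia, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. \emph{Ann. Statist.} 41, 722--750.

Calonico, S., Cattaneo, M. D. and Farrell, M. H. (2020). Optimal bandwidth choice for robust bias-corrected inference in regression discontinuity designs. \emph{Econom. J.} 23, 192--210.

Calonico, S., Cattaneo, M. D. and Titiunik, R. (2014). Robust nonparametric confidence intervals for regression-discontinuity designs. \emph{Econometrica} 82, 2295--2326.

Chen, J., Variyath, A. M. and Abraham, B. (2008). Adjusted empirical likelihood and its properties. \emph{J. Comput. Graph. Statist.} 17, 426--443.

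Chen, S. X. and Qin, Y. S. (2000). Empirical likelihood confidence intervals for local linear smoothers. \emph{Biometrika} 87, 946--953.

Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels. \emph{Biometrika} 62, 441--444.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 238--270.

Fang, Q., Guo, S., Hong, Y. and Qiao, X. (2025). On robust empirical likelihood for nonparametric regression with application to regression discontinuity designs. arXiv:2504.01535.

Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Math. Methods Statist.} 14, 451--467.

Gossner, O. and Schlag, K. H. (2013). Finite-sample exact tests for linear regressions with bounded dependent variables. \emph{J. Econometrics} 177, 75--84.

Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 27, 713--721.

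Imbens, G. and Wager, S. (2019). Optimized regression discontinuity designs. \emph{Rev. Econ. Stat.} 101, 264--278.

Ishihara, T., Sawada, M. and Yata, K. (2025). Optimal estimation for regression discontinuity design with binary outcomes. arXiv:2509.18857.

Low, M. G. (1997). On nonparametric confidence intervals. \emph{Ann. Statist.} 25, 2547--2554.

Ma, J. and Yu, Z. (2020). Empirical likelihood covariate adjustment for regression discontinuity designs. arXiv:2008.09263.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

Noack, C. and Rothe, C. (2024). Bias-aware inference in fuzzy regression discontinuity designs. \emph{Econometrica} 92, 687--711.

Otsu, T., Xu, K.-L. and Matsushita, Y. (2015). Empirical likelihood for regression discontinuity design. \emph{J. Econometrics} 186, 94--112.

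Owen, A. B. (2001). \emph{Empirical Likelihood}. Chapman and Hall/CRC.

Pratt, J. W. (1961). Length of confidence intervals. \emph{J. Amer. Statist. Assoc.} 56, 549--567.

Russo, L. (1981). On the critical percolation probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 56, 229--237.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \emph{Proc. Natl. Acad. Sci. USA} 117, 16880--16890.

Zubkov, A. M. and Serov, A. A. (2013). A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.} 57, 539--544.

\endgroup
\end{document}
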